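\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

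\begin{document}

\title[Witt classes of weakly group-theoretical categories]{On the Witt class of a weakly group-theoretical braided fusion category: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Natale's theorem that every weakly group-theoretical non-degenerate braided fusion category is Witt equivalent to a product of pointed and Ising braided categories, and to a pointed one if it is integral. We find a nilpotent representative of the Witt class as a centralizer in a Drinfeld center, and remove its invertible bosons by the same device. The fusion rules of what remains are then read off from one scalar identity.
\end{abstract}

\maketitle

\section{Introduction}

The fusion categories obtained from $\vect$ by successive group extensions are called \emph{nilpotent} \cite{GN}, and those Morita equivalent to a nilpotent one are called \emph{weakly group-theoretical} \cite{ENO2}.

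\medbreak
Non-degenerate braided fusion categories, taken modulo Drinfeld centers, form an abelian group $\W$ under the Deligne product. This is the \emph{Witt group} of \cite{DMNO}. The classes of pointed categories form a subgroup $\W_{pt}$. A second subgroup $\W_{Ising}$ is generated by the classes of the \emph{Ising braided categories}, that is, the braided fusion categories of Frobenius-Perron dimension $4$ which are not pointed. Natale proved in \cite[Theorem 6.2]{N-witt} that the class of a weakly group-theoretical non-degenerate braided fusion category lies in $\langle \W_{pt}, \W_{Ising}\rangle$, and that it lies in $\W_{pt}$ when the category is integral.

\medbreak
We know of two proofs of this result. The original one uses the classification of module categories over a braided fusion category \cite{DNO} and $\alpha$-induction to reach the nilpotent case, which is then treated through the theory of solvable categories. The second deduces it from Natale's finer theorem describing the core of a weakly group-theoretical braided fusion category \cite[Theorem 1.1]{N-core}, whose proof works with braided $G$-crossed categories. Both depend on three further structure theorems: integral nilpotent braided fusion categories are group-theoretical \cite[Theorem 6.10]{DGNO-gt}; group-theoretical braided fusion categories have a pointed de-equivariantization \cite[Theorem 7.2]{NNW}; and symmetric fusion categories are super-Tannakian \cite{deligne}.

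\medbreak
In this paper we prove the full statement on Witt classes without invoking any of these results; see Theorem \ref{main}. Nor do we need the closure properties of the class of weakly group-theoretical categories, or a spherical structure. The general facts that we do use are stated in Section \ref{prelim}.

The argument has two ingredients. In Section \ref{central} we show that the image of any central functor defined on $\C$ contains a representative of $[\C]$. Since a weakly group-theoretical $\C$ has a central functor to a nilpotent category, this gives a nilpotent representative at once. It also lets us discard invertible objects with trivial self-braiding. In Section \ref{nilp} we extend the quadratic form of $\C_{pt}$ to all simple objects. Its transformation rule under tensoring with invertible objects forces the adjoint subcategory of the resulting representative to have dimension at most $2$, and the theorem follows in Section \ref{witt}.

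\medbreak
Our contribution is this route to the theorem. The statements met on the way can be deduced from the literature, and several ideas are borrowed. Lemma \ref{image} also follows from \cite[Lemma 3.5 and Corollary 3.30]{DMNO}. Lemma \ref{scalars} (iii) is a form of the balancing axiom, or of the product formula for the Drinfeld morphism \cite[Section 8.9]{EGNO}. We use it in the way that \cite[Lemma 5.4]{mueger-galois} and \cite[Proposition 2.6]{ENO2} show that a transparent fermion fixes no simple object. The idea of examining $\C_{pt} \cap \C_{\ad}$ and the stabilizers of simple objects comes from \cite[Section 5]{DGNOI} and \cite[Theorem 5.3 and Lemma 7.1]{N-witt}. The statement of Proposition \ref{structure} is a special case of \cite[Theorem 1.1]{N-core}, and the splitting that ends its proof is close to \cite[Proposition 2.6 (ii)]{ENO2} and \cite[Section 5]{N-faithful}.

\section{Preliminaries and notation}\label{prelim}

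The base field $k$ is algebraically closed of characteristic zero, and associativity and unit constraints are suppressed. Our conventions are those of \cite{EGNO}. Given a fusion category $\C$, we write $\Irr(\C)$ for its set of simple objects and $G(\C)$ for its group of invertible objects, both up to isomorphism. The fusion subcategory spanned by $G(\C)$ is $\C_{pt}$, and $\C$ is \emph{pointed} if $\C = \C_{pt}$. It is \emph{integral} if all its objects have integer Frobenius-Perron dimension.

\subsection{Nilpotent and integral fusion categories}\label{inherit}
The objects $X \otimes X^*$, $X \in \Irr(\C)$, generate the \emph{adjoint} fusion subcategory $\C_{\ad}$. Put $\C^{(0)} = \C$ and $\C^{(i+1)} = (\C^{(i)})_{\ad}$. Nilpotency of $\C$ amounts to $\C^{(n)} = \vect$ for some $n$ \cite{GN}.

The \emph{image} of a tensor functor $F: \C \to \N$ is the fusion subcategory of $\N$ formed by the direct summands of the objects $F(X)$. If $\C$ is nilpotent (respectively, integral), then so are its fusion subcategories and its images. For subcategories this is clear. For images, see \cite[Proposition 4.6]{GN} and \cite[Corollary 8.36]{ENO}.

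\subsection{Braided fusion categories}
Let $\C$ be a fusion category with braiding $c$. Objects $X$ and $Y$ \emph{centralize} each other if $c_{Y,X}c_{X,Y} = \id$. The objects centralizing all objects of a fusion subcategory $\K$ form a fusion subcategory $\K'$, and $\C$ is \emph{non-degenerate} if $\C' = \vect$. The same fusion category with braiding $c_{Y,X}^{-1}$ is denoted $\C^{\rev}$. In $\W$ we have $[\C \boxtimes \D] = [\C][\D]$, $[\C^{\rev}] = [\C]^{-1}$ and $[\Z(\N)] = 1$, where $\Z(\N)$ is the Drinfeld center of a fusion category $\N$.

A tensor functor $\C \to \N$ is \emph{central} if it is the composition of a braided tensor functor $\C \to \Z(\N)$ with the forgetful functor $U: \Z(\N) \to \N$. By a \emph{boson} we shall mean an invertible object $g \ncong \one$ such that $c_{g,g} = \id$.

\medbreak
We use the following standard facts.

\begin{enumerate}
\item[(F1)] The center of a fusion category is a non-degenerate braided fusion category, and Morita equivalent fusion categories have braided equivalent centers. See \cite[Corollary 3.9]{DGNOI} and \cite{schauenburg}.

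\item[(F2)] A braided tensor functor between braided fusion categories is fully faithful if its source is non-degenerate \cite[Corollary 3.26]{DMNO}.

\item[(F3)] Let $\K$ be a fusion subcategory of a non-degenerate $\C$. Then $\K'' = \K$ and $\FPdim \K \, \FPdim \K' = \FPdim \C$. If $\K$ is non-degenerate, then so is $\K'$, and $\C \cong \K \boxtimes \K'$ as braided categories. See \cite{mueger-str} and \cite[Theorems 3.10, 3.13 and 3.14]{DGNOI}.

\item[(F4)] If a braided fusion category $\C$ has a boson of order $n$, then it has a central functor to a fusion category of Frobenius-Perron dimension $\FPdim \C / n$. Namely, the boson generates a braided subcategory $\Rep \mathbb Z_n$ \cite[Section 8.4]{EGNO}, and one takes the free module functor $\C \to \C_A$ for the regular algebra $A \in \Rep \mathbb Z_n$ \cite[Example 3.3 and Section 3.4]{DMNO}.
\end{enumerate}

\section{Central functors and Witt classes}\label{central}

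\begin{lemma}\label{image}
Let $\C$ be a non-degenerate braided fusion category and let $F: \C \to \N$ be a central functor. Then some fusion subcategory of the image of $F$ has a non-degenerate braiding with Witt class $[\C]$.
\end{lemma}

\begin{proof}
Restricting half-braidings, we may replace $\N$ by the image of $F$. By (F2) we can regard $\C$ as a braided fusion subcategory of $\Z(\N)$, with $F = U|_{\C}$. Let $\K$ be its centralizer. By (F1) and (F3), $\K$ is non-degenerate and $\Z(\N) \cong \C \boxtimes \K$, so that $[\K^{\rev}] = [\C]$. It remains to see that the faithful tensor functor $U: \K \to \N$ is full.

Write $\gamma_Z(V): UZ \otimes V \to V \otimes UZ$, $V \in \N$, for the half-braiding of $Z \in \Z(\N)$. To say that $Z \in \K$ centralizes $X \in \C$ is to say that
\[
\gamma_Z(UX) = \gamma_X(UZ)^{-1}.
\]
The right hand side is natural in $UZ$ with respect to \emph{all} morphisms of $\N$. Hence, for $Z_1, Z_2 \in \K$, any morphism $f: UZ_1 \to UZ_2$ intertwines $\gamma_{Z_1}(V)$ and $\gamma_{Z_2}(V)$ when $V = UX$, $X \in \C$. By naturality in $V$, it does so for the direct summands of such objects, that is, for all $V \in \N$. Thus $f$ is a morphism in $\Z(\N)$.
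\end{proof}

\section{Nilpotent braided fusion categories without bosons}\label{nilp}

Let $\C$ be a braided fusion category, $g \in G(\C)$ and $X \in \Irr(\C)$. Since $g \otimes X$ is simple, we can define scalars $b(g,X), q(X) \in k^{\times}$ by
\[
c_{X,g}\,c_{g,X} = b(g,X)\,\id_{g \otimes X}, \qquad
q(X)^{-1} = \ev_X \, c_{X,X^*} \, \coev_X .
\]
The last composition $\one \to X^* \otimes X \to \one$ is nonzero, because both arrows are nonzero and $\one$ has multiplicity one in $X^* \otimes X$. These scalars depend only on the isomorphism classes of $g$ and $X$.

\begin{lemma}\label{scalars}
For all $g \in G(\C)$ and $X \in \Irr(\C)$, we have:
\begin{enumerate}
\item[(i)] $b(g,X^*) = b(g,X)^{-1}$, and $g$ centralizes $\C_{\ad}$;
\item[(ii)] $c_{g,g} = q(g)\,\id$, and hence $b(g,g) = q(g)^2$;
\item[(iii)] $q(g \otimes X) = q(g)\,q(X)\,b(g,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
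(i) By the hexagon axioms, the double braiding of $g$ with $X \otimes X^*$ is the scalar $b(g,X)b(g,X^*)$. Restriction to the summand $\one$ shows that this scalar is $1$.

(ii) Let $c_{g,g} = \lambda\,\id$. Naturality of $c_{g,-}$ with respect to $\coev_g$ reads $\lambda\,\id_g \otimes (c_{g,g^*}\coev_g) = \coev_g \otimes \id_g$. Composing with $\id_g \otimes \ev_g$ gives $\lambda\, q(g)^{-1} = 1$.

(iii) Put $\alpha = c_{X,X^*}\coev_X$ and $\beta = \ev_g\, c_{g,g^*}$. Taking $X^* \otimes g^*$ as the dual of $g \otimes X$ and expanding the braiding, we get
\[
q(g \otimes X)^{-1} = \ev_X (\id \otimes \beta \otimes \id)(c_{g,X^*} \otimes c_{X,g^*})(\id \otimes \alpha \otimes \id)\,\coev_g .
\]
This is a diagram of two loops, which come apart after changing one crossing. Explicitly, substitute $c_{g,X^*} = b(g,X)^{-1}c_{X^*,g}^{-1}$ and use the naturality relations
\begin{align*}
(c_{X^*,g}^{-1} \otimes \id_X)(\id_g \otimes \alpha) &= (\id_{X^*} \otimes c_{X,g})(\alpha \otimes \id_g),\\
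(\beta \otimes \id_X)(\id_g \otimes c_{X,g^*})(c_{X,g} \otimes \id_{g^*}) &= \id_X \otimes \beta .
\end{align*}
The result is $b(g,X)^{-1}(\ev_X\,\alpha)(\beta\,\coev_g) = b(g,X)^{-1}q(X)^{-1}q(g)^{-1}$.
\end{proof}

\begin{proposition}\label{structure}
Let $\C$ be a nilpotent non-degenerate braided fusion category without bosons. Then either $\C$ is pointed, or $\C$ is not integral and there is a braided equivalence $\C \cong \B \boxtimes \I$, with $\B$ pointed non-degenerate and $\I$ an Ising braided category.
\end{proposition}

\begin{proof}
Let $G = G(\C)$. For $g \in G$ and $X \in \Irr(\C)$ we have $\Hom(g, X \otimes X^*) \cong \Hom(g \otimes X, X)$. So $g$ occurs in $X \otimes X^*$ at most once, and only if $g \otimes X \cong X$. By Lemma \ref{scalars} (iii),
\begin{equation}\label{key}
g \subseteq X \otimes X^* \quad \Longrightarrow \quad q(g)\,b(g,X) = 1.
\end{equation}
By Lemma \ref{scalars} (ii), the absence of bosons means that $q(g) = 1$ only for $g = \one$.

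\medbreak
\emph{Step 1: $\C_{\ad}$ is pointed.} Suppose that $i \geq 1$ and $\C^{(i+1)}$ is pointed, and let $X \in \Irr(\C^{(i)})$. Each simple summand $g$ of $X \otimes X^*$ is invertible, and $b(g,X) = 1$ because $X \in \C_{\ad}$. By \eqref{key}, $q(g) = 1$, so $g = \one$. Thus $X \otimes X^* \cong \one$, which shows that $\C^{(i)}$ is pointed. The claim follows by descending induction from $\C^{(n)} = \vect$.

\medbreak
\emph{Step 2: $\FPdim \C_{\ad} \leq 2$.} By Lemma \ref{scalars}, $b$ is trivial on $G(\C_{\ad})$, and so $q$ restricts to a homomorphism $G(\C_{\ad}) \to \{\pm 1\}$. It is injective since there are no bosons.

\medbreak
\emph{Step 3: the Ising factor.} Assume that $\C$ is not pointed, so that $\C_{\ad} \neq \vect$. Then $\Irr(\C_{\ad}) = \{\one, \delta\}$ with $q(\delta) = -1$, and $X \otimes X^* \cong \one \oplus \delta$ for every non-invertible simple object $X$. In particular $\FPdim X = \sqrt 2$ and $\C$ is not integral. By \eqref{key}, $b(\delta,X) = -1$ for all such $X$, whereas all invertible objects centralize $\delta$. Therefore $(\C_{\ad})' = \C_{pt}$, and (F3) gives
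\[
(\C_{pt})' = \C_{\ad}, \qquad \FPdim \C = 2|G|.
\]
The element $\delta$ is not a square in the abelian group $G$, since $\delta = g^2$ would give
\[
q(\delta) = q(g)^2\,b(g,g) = b(g,g)^2 = b(g,\delta) = 1.
\]
Hence some homomorphism $G \to \{\pm 1\}$ is nontrivial on $\delta$. Let $\B$ be the pointed subcategory spanned by its kernel. As $\B$ centralizes $\delta$, and $\B$ and $\delta$ generate $\C_{pt}$, we have
\[
\B \cap \B' \subseteq \B \cap (\C_{pt})' = \B \cap \C_{\ad} = \vect.
\]
So $\B$ is non-degenerate, of dimension $|G|/2$. By (F3), $\C \cong \B \boxtimes \B'$ and $\FPdim \B' = 4$. Since $\C$ is not pointed, neither is $\B'$, which is thus an Ising braided category.
\end{proof}

\section{Witt classes of weakly group-theoretical categories}\label{witt}

\begin{theorem}[Natale]\label{main}
The Witt class of a weakly group-theoretical non-degenerate braided fusion category $\C$ lies in $\langle \W_{pt}, \W_{Ising}\rangle$. It lies in $\W_{pt}$ if $\C$ is integral.
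\end{theorem}

\begin{proof}
Call a non-degenerate braided fusion category $\D$ \emph{admissible} if $[\D] = [\C]$, $\D$ is nilpotent, and $\D$ is integral in case $\C$ is.

Let $\N$ be a nilpotent fusion category Morita equivalent to $\C$. The braiding of $\C$ and (F1) provide a central functor
\[
\C \longrightarrow \Z(\C) \cong \Z(\N) \longrightarrow \N.
\]
By Subsection \ref{inherit}, its image is nilpotent, being contained in $\N$, and it is integral if $\C$ is. Lemma \ref{image} therefore yields an admissible category.

If an admissible $\D$ has a boson, apply Lemma \ref{image} to the central functor on $\D$ given by (F4). The resulting category is a fusion subcategory of an image of $\D$, so it is again admissible, and its Frobenius-Perron dimension is at most $\frac12 \FPdim \D$. Dimensions are at least $1$, so after finitely many steps we reach an admissible $\D$ without bosons.

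By Proposition \ref{structure}, either $\D$ is pointed and $[\C] \in \W_{pt}$, or $[\C] = [\B][\I]$ with $\B$ pointed and $\I$ Ising. In the second case $\D$ is not integral, so this case does not occur for integral $\C$.
\end{proof}

\begin{remark}
The proof shows that a single Ising factor suffices, as is also known from \cite[Theorem 1.1]{N-core}. It does not identify the core of $\C$, and we do not claim a new proof of that finer result.
\end{remark}

\end{document}
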